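\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\ep}{\varepsilon}
\newcommand{\ka}{\kappa}
\newcommand{\pa}{\partial}
\newcommand{\La}{\Lambda}
\newcommand{\de}{\delta}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\sA}{\mathsf{A}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\stmt}[1]{\medskip\noindent{\sc #1}}
\newcommand{\pf}{\smallskip\noindent{\it Proof.\/} }

\begin{document}

\title{\sc On the Dispersionless Limit of the B\"acklund Transformations for the Moyal Korteweg-de Vries Hierarchy}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that Adler's B\"acklund transformations for the Moyal Korteweg-de Vries (KdV) hierarchy of any order, iterated about $s/2\ka$ times, have a limit as $\ka\to0$ for every $s$. The limit is given by an explicit variational formula, valid for all bounded continuous data with real, uniformly separated Miura variables. For smooth periodic data it agrees with a dispersionless flow until that flow breaks.
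\end{abstract}

In \cite{Tu}, Tu carried the Kupershmidt-Wilson theorem \cite{KW} and Adler's B\"acklund transformation \cite{A} over to the Moyal KdV hierarchy, whose parameter $\ka$ measures dispersion. The transformation is a cyclic permutation $\Omega$ of the Miura variables. It has finite order and acts trivially on the Lax operator at $\ka=0$, so it gives nothing for the dispersionless hierarchy (see also \cite{CT}). Terng and Wu \cite{TW} later described all first-order transformations at fixed dispersion. Formally, the number of B\"acklund steps becomes a continuous time as $\ka\to0$ \cite{TT,Ta}, but this assumes that $\ka^2\log\tau$ has a limit. Limits beyond wave breaking were studied for the KdV equation in \cite{LL,V} and for the Toda lattice in \cite{DM}. The recent preprint \cite{Airy} approaches the KP and KdV equations through large deviations of the Airy lines. We know of no such theorem for iterated B\"acklund transformations, or for Lax operators of arbitrary order.

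In this Letter we prove one. We follow each permutation $\Omega^i$ by a canonical refactorization, which gives $n-1$ commuting transformations that can be iterated indefinitely. There are two main results. Theorem A shows that the iterates have a dispersionless limit at all times and computes it. The data need not be decaying, periodic or analytic, and may have any number of humps. Theorem B identifies the limit before breaking and gives a rate of strong convergence.

The proof of Theorem A writes the tau function as a sum over non-intersecting paths, in the manner of \cite{KM}. It then follows the scheme of the dimer variational principle \cite{CKP,KOS}, which is known for the bead model \cite{Sun}, for periodic weights \cite{Ku} and for slowly varying weights \cite{MPT}. Our model combines these three features on an unbounded domain, so we prove everything needed. The use of log-concavity was suggested by \cite{NS}, and the proof of Theorem B adapts the relative entropy method \cite{Da}.

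Put $\ep=2\ka>0$. Since $p\star f-f\star p=\ep f'$, the polynomials in $p$ with the Moyal product form the algebra of differential operators, with $p$ acting as $D=\ep\pa_x$ \cite{G}. We use this identification and omit the star. For $n\ge2$ let
\[
L=p_n\cdots p_1=p^n+up^{n-2}+\cdots,\qquad p_j=p-\phi_j,\qquad \sum_{j=1}^n\phi_j=0 .
\]
The Lax flows are
\begin{equation}
\ep\,\pa L/\pa t_k=[(L^{k/n})_+,L].\label{lax}
\end{equation}
With $A_i=p_i\cdots p_1$ and $B_i=p_n\cdots p_{i+1}$, the transformations of \cite{A,Tu} send $L=B_iA_i$ to $L_{\Omega^i}=A_iB_i$.

We take the $\phi_j$ in $C_b^\infty$, the space of real functions on $\R$ that are bounded with all their derivatives. Say that $a$ \emph{dominates} $b$ if $\int_y^x(a-b)\ge c(x-y)-C$ for some $c,C>0$ and all $y<x$. Call $\phi$ \emph{ordered} if $\phi_j$ dominates $\phi_{j+1}$ for $1\le j<n$. If $a$ dominates $b$, then
\begin{equation}
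\Gamma(x)=\int_0^\infty\exp\Big(-\int_0^\sigma(a-b)(x-\ep\sigma')\,d\sigma'\Big)d\sigma\label{Gamma}
\end{equation}
lies in $C_b^\infty$, has a positive lower bound, and solves $\ep\Gamma'+(a-b)\Gamma=1$. Hence $(p-a)(p-b)=(p-\tilde b)(p-\tilde a)$, where
\begin{equation}
\tilde a=a+\ep(\log\Gamma)'=b+1/\Gamma,\qquad \tilde b=b-\ep(\log\Gamma)'=a-1/\Gamma.\label{ex}
\end{equation}
This \emph{exchange} is a form of the geometric Pitman transform \cite{BBO,CGS}. It changes the primitives of $a$ and $b$ by bounded functions, so it preserves all domination relations. For ordered $\phi$ and $1\le i<n$, use exchanges to move $p_1,\dots,p_i$ in turn to the right through $B_i$ in the product $A_iB_i$. This gives an ordered factorization of $L_{\Omega^i}$, whose Miura variables we call $\cT_i\phi$.

To define the tau function, extend the index of $\phi_j$ with period $n$ and put $S_j=\int_0^x\phi_j$. Call a function \emph{tempered} if it and all its derivatives are polynomially bounded. Let $\cE_j$ be the space of tempered functions multiplied by $e^{S_j/\ep}$. These spaces are unchanged by the $\cT_i$. On $\cE_j$ the operator $p_j$ is onto with a one-dimensional kernel. For $k\not\equiv j$ modulo $n$, the operator $p_k$ is bijective on $\cE_j$, with inverse given by integration from $-\infty$ or $+\infty$. We may therefore choose
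\[
f_l\in\cE_l\quad\text{with}\quad p_{l-1}\cdots p_1f_l=e^{S_l/\ep}\qquad(l\ge1).
\]
The $f_l$ are linearly independent. For $1\le j\le n$, the functions $f_j,f_{j+n},\dots,f_{j+n(k-1)}$ span $\ker L^k\cap\cE_j$. In particular $\ker A_i=\bigoplus_{j\le i}(\ker L\cap\cE_j)$. For a vector $m=(m_1,\dots,m_{n-1})$ of nonnegative integers put
\begin{gather*}
N_j=m_j+\dots+m_{n-1},\qquad N_n=0,\qquad N=\sum_jN_j,\\
X^0=\{j+nk:\ 1\le j\le n,\ 0\le k<N_j\},\qquad \tau_m=\det(D^af_l)_{0\le a<N,\ l\in X^0}.
\end{gather*}
The next lemma is the classical Darboux-Crum argument in this setting.

\stmt{Lemma 1.} The $\cT_i$ commute. Let $\phi^{(m)}=\cT_1^{m_1}\cdots\cT_{n-1}^{m_{n-1}}\phi$, with Lax operator $L_m=p^n+u_mp^{n-2}+\cdots$. Then
\begin{equation}
u_m=u+n\ep^2(\log\tau_m)'',\qquad \sum_{j\le i}\phi_j^{(m)}=\ep\Big(\log\frac{\tau_{m+e_i}}{\tau_m}\Big)',\label{crum}
\end{equation}
where $e_i$ is the $i$th unit vector. If $\phi$ depends smoothly on $t_k$ in $C_b^\infty$, is ordered locally uniformly in $t_k$, and $L$ solves (\ref{lax}), then so does $L_m$.

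\pf Apply the $\cT_i$ in any order, and let $P$ be the product of the successive operators $A_i$. It is monic of order $N$, and $L_mP=PL$. We claim that $\ker P=\bigoplus_j(\ker L^{N_j}\cap\cE_j)$. If this holds for $m$, then $P$ maps $\ker L^{N_j+1}\cap\cE_j$ into $\ker L_m\cap\cE_j$, which the next factor $A_i$ kills when $j\le i$. Counting dimensions gives the claim for $m+e_i$. Thus $P=D^N-\ep(\log\tau_m)'D^{N-1}+\cdots$ depends only on $m$. Comparing coefficients gives (\ref{crum}) and commutativity.

For the last statement put $H=(L^{k/n})_+$. The operator $\ep\pa_{t_k}-H$ commutes with $L$ and preserves each $\cE_j$, so it preserves $\ker A_i$. Hence $\ep\pa_{t_k}A_i+A_iH=\tilde HA_i$ for a differential operator $\tilde H$. It follows that $\tilde L=A_iLA_i^{-1}$ satisfies $\ep\pa_{t_k}\tilde L=[\tilde H,\tilde L]$, and $\tilde H=(A_iHA_i^{-1})_+=(\tilde L^{k/n})_+$. $\Box$

\medskip
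We now describe the limit. For real numbers $\phi_1,\dots,\phi_n$ and $\im p\ge0$ put
\[
\ell(p)=\prod_j(p-\phi_j),\qquad W(p)=\frac1n\sum_j(p-\phi_j)\big(\log(p-\phi_j)-1\big),
\]
with arguments in $[0,\pi]$. For $0\le\rho\le1$ and $J\ge0$ define
\[
\La(\rho,J;\phi)=\inf_{\mu\in\R}\Big[\mu\rho-\frac1\pi\im W(\mu+\ii\pi J)\Big]\in[-\infty,\infty).
\]
If $0<\rho<1$ and $J>0$, the infimum is attained at the unique $p=\mu+\ii\pi J$ with $\sum_j\arg(p-\phi_j)=n\pi\rho$, and
\[
\La=J-\frac Jn\log|\ell(p)|+\frac1{n\pi}\sum_j\phi_j\arg(p-\phi_j).
\]
For $s\in[0,\infty)^{n-1}$, $s\ne0$, put $\nu_j=s_j+\dots+s_{n-1}$, $\nu_n=0$, $\nu=\sum_j\nu_j$, $z_*=n\nu_1$ and
\[
h_-(z)=\sum_j\min(z/n,\nu_j),\qquad h_+(z)=\min(z,\nu).
\]
A Lipschitz function $h(y,z)$ on $(-\infty,x]\times[0,z_*]$ is \emph{admissible} if $0\le h_z\le1$, $h_y\ge0$, $h(x,\cdot)=h_+$, and $h(y,\cdot)=h_-$ for all sufficiently negative $y$. Given continuous functions $\phi^0_j$, its energy is
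\begin{equation}
E(h)=\int_{-\infty}^x\Big(\int_0^{z_*}\La(h_z,h_y;\phi^0(y))\,dz-\sum_j\nu_j\phi_j^0(y)\Big)dy.\label{E}
\end{equation}
By Lemma 3(iii) below, the bracket vanishes for all sufficiently negative $y$.

\stmt{Theorem A.} Let $\phi=\phi^\ep\in(C_b^\infty)^n$ be Miura variables such that
\[
|\phi_j|\le C,\qquad \phi_j-\phi_{j+1}\ge\gamma>0\quad(1\le j<n)
\]
on $\R$, with $C,\gamma$ independent of $\ep$. Suppose that $\phi^\ep\to\phi^0$ locally uniformly as $\ep\to0$. Put $m_i=\lfloor s_i/\ep\rfloor$. Then, locally uniformly in $x\in\R$ and $s\ne0$,
\[
\ep^2\log\tau_m(x)\ \longrightarrow\ \cF(x,s)=\sum_j\nu_j\int_0^x\phi_j^0+\sup_{h\ \rm admissible}E(h).
\]
Consequently
\[
u_m\to\sum_{j<k}\phi_j^0\phi_k^0+n\,\pa_x^2\cF,\qquad \phi_1^{(m)}+\dots+\phi_i^{(m)}\to\pa_x\pa_{s_i}\cF .
\]
The first limit holds in distributions on $\R$ for each $s$, and the second in distributions on $\R\times(0,\infty)^{n-1}$.

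\medskip
We prepare the proof with a path formula for $\tau_m$. A \emph{configuration} $X=(X_1<\dots<X_N)$ places $N$ particles on the levels $1,2,\dots$. A \emph{path} is a function $X(y)$ of the ``time'' $y$ in which particles jump down, one level at a time, onto empty levels. Put
\[
U_X=\sum_{j\in X^0}\phi_j-\sum_{j\in X}\phi_j,\qquad d(X)=\sum_k(X_k^0-X_k).
\]
A path has weight $\exp(-\ep^{-1}\int U_{X(y)}(y)\,dy)$, and each jump time is integrated against $dy/\ep$. Let $Z_X(y)$ be the total weight of the paths from $X^0$ at time $-\infty$ to $X$ at time $y$. Let $X^*=\{1,\dots,N\}$ and $Z=Z_{X^*}(x)$.

\stmt{Lemma 2.} If $X\le X^0$ componentwise, then $U_X\ge\gamma d(X)/(2nN)$. Moreover $\tau_m(x)=Z\exp(\sum_jN_jS_j(x)/\ep)$.

\pf Let $c_j$ count the particles of $X$ on levels congruent to $j$ modulo $n$, and put $\alpha_i=\sum_{j\le i}(N_j-c_j)$. Above level $nN_i$, $X$ has at most as many particles as $X^0$, namely $\sum_{j\le i}(N_j-N_i)$. Exactly $iN_i$ of the remaining levels lie in the classes $1,\dots,i$. Hence $\alpha_i\ge0$, and
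\[
U_X=\sum_{i<n}\alpha_i(\phi_i-\phi_{i+1})\ge\gamma\sum_i\alpha_i .
\]
In each class $X^0$ fills the lowest levels, all at most $nN$. So $d(X)\le nN\sum_j|N_j-c_j|\le2nN\sum_i\alpha_i$, which proves the inequality.

The functions $F_{jl}=p_{j-1}\cdots p_1f_l$ satisfy $DF_{jl}=\phi_jF_{jl}+F_{j+1,l}$, $F_{ll}=e^{S_l/\ep}$, and $F_{jl}=0$ for $j>l$. The minor $\pi_X=\det(F_{jl})_{j\in X,\,l\in X^0}$ therefore vanishes unless $X\le X^0$. Also $\pi_{X^0}=\exp(\sum_jN_jS_j/\ep)$ and $\pi_{X^*}=\tau_m$. The ratios $\hat\pi_X=\pi_X/\pi_{X^0}$ are tempered and satisfy
\[
\ep\hat\pi_X'=-U_X\hat\pi_X+\sum_{X'}\hat\pi_{X'},
\]
where $X'$ runs over the configurations one jump away above $X$. For $X\ne X^0$ the function $U_X$ has a positive lower bound, so the only tempered solution is the one obtained by integrating from $-\infty$. Induction on $d(X)$ gives $\hat\pi_X=Z_X$. $\Box$

\medskip
For a path contributing to $Z$, let $\ep t_{jk}$ be the time at which particle $k$ jumps from level $j+1$ to level $j$. The pairs $(j,k)$ with $k\le j<X_k^0$ are called \emph{cells}. An array $t$ describes a path exactly when $\ep t_{jk}<x$ and its \emph{gaps}
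\[
t_{j-1,k}-t_{jk},\qquad t_{jk}-t_{j-1,k-1}
\]
are positive wherever they are defined. The first gap is the \emph{sojourn} of particle $k$ on level $j$.

Next we collect the properties of $\La$. Put
\[
R(\mu,\theta)=\frac1n\sum_j(\phi_j-\mu)_++\frac1{2\pi}\int_\R\Big(\theta-\frac1n\log|\ell(\mu+\ii\xi)|\Big)_+d\xi .
\]
This is the analogue here of the Ronkin function of \cite{KOS}. For $M$ divisible by $n$, a \emph{ring matrix} is the $M\times M$ matrix
\[
(\sA f)_j=(\phi_j-\mu)f_j+e^\theta f_{j+1},\qquad f_{M+1}=\pm f_1 .
\]

\stmt{Lemma 3.} Let the $\phi_j$ be constants with $\phi_j-\phi_{j+1}\ge\gamma$ for $j<n$.
\begin{itemize}
\item[(i)] $\La=\inf_{\mu,\theta}(R+\mu\rho-\theta J)$. Thus $\La$ is concave in $(\rho,J)$ and bounded above. It is $1$-Lipschitz in $\phi$ for the maximum norm.
\item[(ii)] For $0<\rho<1$ and $J>0$, $\La$ is smooth, and the infimum in (i) is attained at a point where $R$ is differentiable with gradient $(-\rho,J)$.
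\item[(iii)] For $0\le i\le n$ we have $\La(i/n,0)=(\phi_1+\dots+\phi_i)/n$ and
\[
\La(\rho,J)\le\La(i/n,0)+\mu_i(\rho-i/n)-J\log(\gamma/2),
\]
where $\mu_0=\phi_1+\gamma/2$ and $\mu_i=\phi_i-\gamma/2$ for $i\ge1$.
\item[(iv)] The eigenvalues $\alpha$ of a ring matrix satisfy $\sum(\re\alpha)_+=M(R+o(1))$ as $M\to\infty$.
\end{itemize}

\pf Put $\Phi(\mu,J)=-\pi^{-1}\im W(\mu+\ii\pi J)$ and $p=\mu+\ii\pi J$. Then $\Phi(\mu,0)=\frac1n\sum_j(\phi_j-\mu)_+$, and
\[
\Phi_J=-\frac1n\log|\ell(p)|,\qquad \Phi_{\phi_j}=\frac{\arg(p-\phi_j)}{n\pi},\qquad \Phi_\mu=-\sum_j\Phi_{\phi_j}.
\]
So $\Phi$ is strictly concave in $J$, strictly convex in $\mu$ for $J>0$, and $R=\max_{J\ge0}(\theta J+\Phi)$. Legendre inversion and the implicit function theorem give (i) and (ii), the optimal point being given by $W'(p)=\theta+\ii\pi\rho$.

The integral in $R$ vanishes at $(\mu_i,\log(\gamma/2))$, and $R\ge\frac1n\sum_{j\le i}(\phi_j-\mu)$ everywhere. This gives (iii).

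The eigenvalues in (iv) are $q-\mu$, where $\ell(q)=c$ and $c$ runs over $M/n$ equally spaced points of the circle $|c|=e^{n\theta}$. As $K\to\infty$,
\[
\int_{-K}^K\log|\mu+\ii\xi-q|\,d\xi=2K\log K-2K+\pi|\re q-\mu|+o(1).
\]
The roots of $\ell-c$ and of $\ell$ have the same sum. Therefore
\[
\sum_{\ell(q)=c}(\re q-\mu)_+=\sum_j(\phi_j-\mu)_++\frac1{2\pi}\int_\R\log\Big|1-\frac c{\ell(\mu+\ii\xi)}\Big|\,d\xi .
\]
By Jensen's formula, the average of this over the circle is $nR$. $\Box$

\medskip
In Lemmas 4--8 we fix $x$ and let $\ep\to0$ with $\ep m\to s\ne0$, so that $\ep N\to\nu$. Constants $C,c>0$ are independent of $\ep$ and of the small parameters $\beta,\de,\eta$. Let $Z[y_0]$ be the part of $Z$ that comes from paths with no jump before time $y_0$. We first remove the distant past.

\stmt{Lemma 4.} $\ep^2\log Z$ is bounded, and
\[
\limsup\ep^2\log Z\le\sup_{y_0<x}\limsup\ep^2\log Z[y_0].
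\]

\pf Put $b=\gamma/(2nN\ep)$, which has a positive limit. By Lemma 2, a path ending at time $y$ has weight at most $\prod e^{-b(y-y')}$, the product being over its jump times $y'$. Suppose particle $k$ jumps $d_k$ times, and $d=\sum d_k=d(X)\le nN^2$. Keeping only the order of each particle's own jumps gives
\begin{equation}
Z_X(y)\le\prod_k\frac{(b\ep)^{-d_k}}{d_k!}\le\Big(\frac{CN^2}d\Big)^d\le e^{CN^2}.\label{up}
\end{equation}
The same estimate with $b/2$ in place of $b$ shows that the paths with more than $\eta N^2$ jumps before time $x-Y$ contribute at most $\exp((C-bY\eta/2)N^2)$ to $Z$.

In the other direction, consider paths from $X^0$ to $X$ within a time interval of length $\eta\le1$. Across each gap the quantity $2k-j$ increases by one, and it takes at most $(n+2)N$ values. Divide the interval into that many equal parts, and let each jump time range over the part numbered by its value of $2k-j$. These paths have total weight at least
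\begin{equation}
(c\eta)^de^{-C\eta N^2}.\label{low}
\end{equation}
In particular $Z\ge Z[x-1]\ge e^{-CN^2}$.

Now split each path at time $x-Y$. If it has made $d\le\eta N^2$ jumps by then, compare (\ref{up}) with (\ref{low}). For small $\eta$ this gives
\[
Z\le e^{C\eta\log(1/\eta)N^2}Z[x-Y-1]+e^{(C-bY\eta/2)N^2},
\]
with $C$ independent of $Y$. Take $Y$ large, then $\eta$ small. $\Box$

\medskip
Fix $y_0<x$ and put $Q=[y_0-1,x]\times[0,z_*]$. For a function $g$ on $Q$, define $E_Q(g)$ by (\ref{E}) with lower limit $y_0-1$. Extend $h_\pm$ by $0$ for $z<0$ and by $\nu$ for $z>z_*$. Let $\cH$ be the set of functions $h$ on $\R^2$ that are nondecreasing in $y$, satisfy $0\le h_z\le1$, and equal $h_-$ for $y<y_0$ and $h_+$ for $y>x$. For $h\in\cH$ let $h^\de(y,z)$ be the average of $h$ over $[y,y+\de]\times[z,z+\de]$. This is a Lipschitz function.

\stmt{Lemma 5.} There is $h\in\cH$ such that $\limsup\ep^2\log Z[y_0]\le E_Q(h^\de)+o(1)$ as $\de\to0$.

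\pf Continue each path as a constant after time $x$. Its height function $h_\ep(y,z)$ is $\ep$ times the number of particles on levels at most $z/\ep$, interpolated linearly in $z$. By monotonicity these functions lie in a compact subset of $L^1_{\rm loc}$. A finite covering argument gives a function $h$ such that the paths with $h_\ep$ in any given neighborhood of $h$ already achieve the $\limsup$. Being a limit of height functions, $h$ lies in $\cH$.

Take a grid of squares of side $\de$ whose lines $y={\rm const}$ avoid the countably many jumps of $y\mapsto h(y,\cdot)$. Keep the squares $b$ whose lower left corner $(y_b,z_b)$ is in $Q$, and choose numbers $\mu_b,\theta_b$ for each. In each time slab of the grid, replace $\phi(y)$ by $\phi^0(y_b)$. This, together with the overhang of the grid, changes $\ep^2\log Z[y_0]$ by an amount that tends to $0$ with $\de$. Set aside the path-independent factor $\exp(-\ep^{-1}\int\sum_jN_j\phi_j)$ of the weight.

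Inside $b$, tilt the weight by replacing $\phi_j$ with $\phi_j-\mu_b$ and giving each jump a factor $e^{\theta_b}$. Round the boundaries of the squares to levels divisible by $n$. The tilt multiplies the weight of a path by
\[
\exp\Big(\ep^{-2}\sum_b\iint_b(\theta_b\,\pa_yh_\ep-\mu_b\,\pa_zh_\ep)+O(\ep^{-1})\Big).
\]
The tilted transition weights across a slab are the entries of the exterior power $\bigwedge^Ne^{T\sA'}$, where $T=\de/\ep$ and $\sA'$ is the bidiagonal matrix of the tilted one-particle weights. Indeed, both solve the same linear differential equation.

Up to a bounded number of bounded entries, $\sA'$ is a direct sum of ring matrices. There is one for each square in the slab, and an untilted one for the $O(\de/\ep)$ levels below the grid. By Fourier transformation, each ring matrix is unitarily equivalent to a direct sum of bounded $n\times n$ matrices. By Schur triangularization and a diagonal scaling, each of these is conjugate to a diagonal matrix plus an error of norm at most $\eta$. The conjugating matrix and its inverse are bounded in terms of $\eta$, uniformly in $\ep$.

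Let $\sA''$ be the resulting conjugate of $\sA'$. Then
\[
\big\|{\textstyle\bigwedge^N}e^{T\sA'}\big\|\le C_\eta^N\exp\big(T\tr(\re\sA'')_+\big),
\]
where $\re$ denotes the Hermitian part. This holds because the Hermitian part of the generator of $\bigwedge^Ne^{T\sA''}$ has as eigenvalues the sums of $N$ eigenvalues of $\re\sA''$. The functional $\tr(\cdot)_+$ is subadditive and bounded by the trace norm. So Lemma 3(iv) gives
\[
\tr(\re\sA'')_+\le\ep^{-1}\Big(\de\sum_{b\subset\rm slab}R(\mu_b,\theta_b;\phi^0(y_b))+O(\de+\eta)+o(1)\Big).
\]

Multiply these bounds over the slabs, and let $\ep\to0$ and then $\eta\to0$. The averages of $(\pa_zh_\ep,\pa_yh_\ep)$ over $b$ tend to $(\rho_b,J_b)=(h^\de_z,h^\de_y)(y_b,z_b)$ as $h_\ep\to h$. Undo the tilt, shrink the neighborhood of $h$, and minimize over $\mu_b,\theta_b$ by Lemma 3(i). We obtain
\[
\limsup\ep^2\log Z[y_0]\le\de^2\sum_b\La(\rho_b,J_b;\phi^0(y_b))-\int_{y_0-1}^x\sum_j\nu_j\phi_j^0+o(1),
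\]
where the error tends to $0$ with $\de$, uniformly in the position of the grid. Averaging over all translates of the grid turns the first two terms on the right into $E_Q(h^\de)$. $\Box$

\medskip
Call $g$ \emph{regular} if it is smooth near $Q$ and satisfies
\[
0<g_z<1,\qquad g_y>0,\qquad g(y_0-1,\cdot)<h_-,\qquad g(x,\cdot)>h_+
\]
on $Q$. Then $\bar g=\max(h_-,\min(h_+,g))$, continued by $h_-$ for $y<y_0-1$, is admissible. Let $G(y_0)$ be the supremum of $E(\bar g)$ over all regular $g$.

\stmt{Lemma 6.} For $h\in\cH$ we have $E_Q(h^\de)\le G(y_0)+C\de$. If $h$ is also admissible, then $E(h)\le G(y_0)$.

\pf We have $h_-\le h^\de\le h_++\de$. Also $h^\de\le h_-+\de$ at $y=y_0-1$, and $h^\de\ge h_+$ at $y=x$. Fix an affine function $g_0$ with $\pa_zg_0=1/2$ that is at most $-2$ on the side $y=y_0-1$ of $Q$ and at least $\nu+1$ on the side $y=x$. Put $g=(1-\de)h^\de+\de g_0$.

The function $g$ satisfies the inequalities required of a regular function, and $(g_z,g_y)$ stays in a compact convex subset of $(0,1)\times(0,\infty)$. Moreover $h_--C\de\le g\le h_++C\de$. Since $\La$ is concave and bounded above, $E_Q(g)\ge E_Q(h^\de)-C\de$. A slight mollification makes $g$ smooth and, by dominated convergence, keeps all these properties.

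On a strip where $h_-'=i/n$, put $v=\min(g-h_-,0)=O(\de)$. By Lemma 3(iii), on the set $\{g<h_-\}$,
\[
\La(g_z,g_y)-\La(i/n,0)\le\mu_i(y)\,v_z-\log(\gamma/2)\,v_y .
\]
The right side vanishes almost everywhere off this set, and its integral over the strip is $O(\de)$. The set $\{g>h_+\}$ is treated in the same way, with $i=n$ for $z<\nu$ and $i=0$ for $z>\nu$. Hence $E(\bar g)\ge E_Q(g)-C\de$, which proves the first claim.

For admissible $h$, Jensen's inequality and Lemma 3(i) give $E_Q(h^\de)\ge E(h)-o(1)$. Here we use that $\La$ is bounded above on $Q$, and that $(h_z,h_y)$ is $(1,0)$ or $(0,0)$ on the strips added by translating $Q$. Let $\de\to0$. $\Box$

\medskip
It remains to bound $Z$ from below. Subtracting a constant from all the $\phi_j$ changes neither $Z$ nor $E$. In the next two lemmas we therefore drop the condition $\sum\phi_j=0$ and assume $\phi_j\le0$.

\stmt{Lemma 7.} Fix constants $\phi_j\le0$ as in Lemma 3, and fix $0<\rho<1$, $J>0$ and $\eta>0$. Put $\lambda_{jk}=(k-\rho j)/J$. As $M\to\infty$ through multiples of $n$, there are $r=M(1+o(1))$ and a set $\mathcal W$ of arrays $(w_{jk})_{1\le j\le M,\,1\le k\le r}$ with positive gaps and $|w-\lambda|\le\eta M$, such that
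\[
\int_{\mathcal W}\exp\Big(\sum_{j\ge2,\,k}\phi_j(w_{j-1,k}-w_{jk})\Big)dw\ge\exp\Big(M^2\Big(\frac{\La(\rho,J)}J-o(1)\Big)\Big).
\]

\pf Consider closed paths of duration $T=M/J$ on a ring of $M$ levels, with weight $\exp\int\sum_{j\in X}\phi_j$ and Lebesgue measure on the jump times. Such a path crosses every bond the same number of times. Let $Y_{qr}$ be the total weight of those with $q$ particles and $r$ crossings of each bond, and put
\[
Y(\mu,\theta)=\sum_{q,r}e^{-\mu qT+\theta Mr}Y_{qr}.
\]
The $q$-particle part of $Y$ is $\tr\bigwedge^qe^{T\sA}$, where $\sA$ is the ring matrix with sign $(-1)^{q-1}$. With the other sign, the same terms appear up to sign. Hence
\[
\max_{|c|=1}|\det(1+ce^{T\sA})|\le Y\le2^M\max_\pm\prod_\alpha\max(1,|e^{T\alpha}|).
\]
The left side is at least $\prod_\alpha\max(1,|e^{T\alpha}|)$ by Jensen's formula. So Lemma 3(iv) gives $\log Y=MT(R+o(1))$.

Take the optimal $(\mu,\theta)$ of Lemma 3(ii). As $R$ is differentiable there, the exponential Chebyshev inequality shows that $Y$ is concentrated on $q/M\to\rho$ and $r/T\to J$. Only $O(M^2)$ such terms occur, so one of them has $Y_{qr}\ge\exp(MT(\La-o(1)))$.

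Lift these paths to all integer levels and all times. They become the arrays on $\mathbb Z^2$ with positive gaps and
\[
w_{j,k+r}=w_{jk}+T,\qquad w_{j+M,k+q}=w_{jk},
\]
labelled so that $w_{00}\le0<w_{01}$. The entries with $1\le j\le M$ and $1\le k\le r$ are coordinates. They lie in $[-2T,T]$ and increase with $k$. Hence these arrays are covered by $e^{O(M\log M)}$ cubes of half-side $\eta M/2$ whose centers have positive gaps. One cube carries weight at least $e^{-o(M^2)}Y_{qr}$.

Now drop the labelling condition. The weight then defines a log-concave measure on the affine space of arrays with the above periods. This measure is invariant under adding a constant and under the shifts $j\to j+n$ and $k\to k+1$. By Pr\'ekopa's theorem \cite{P}, the measure of a cube is a log-concave function of its center. So the measure does not decrease if we replace the center by the average of its shifts, of which there are finitely many up to constants.

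This average equals $(T/r)(k-qj/M)$ plus an $n$-periodic function of $j$. That function has bounded oscillation, because the gaps are positive. After subtracting a constant, the center is therefore $\lambda+o(M)$. Let $\mathcal W$ be the set of arrays with positive gaps in this cube. Omitting the sojourns with $j=1$ only increases the weight. $\Box$

\stmt{Lemma 8.} $\liminf\ep^2\log Z\ge G(y_0)$.

\pf Let $g$ be regular. The rescaled cells $(\ep j,\ep k)$ fill out the polygon
\[
\Delta=\{(z,\zeta):\ 0\le z\le z_*,\ h_-(z)\le\zeta\le h_+(z)\}.
\]
Near $\Delta$, the equation $g(t^*,z)=\zeta$ defines a smooth function $t^*(z,\zeta)$ with values in $(y_0-1,x)$. The array $t^*_{jk}=\ep^{-1}t^*(\ep j,\ep k)$ has gaps $g_z/g_y+O(\ep)$ and $(1-g_z)/g_y+O(\ep)$. They all exceed $4c$, for some $c>0$.

Take $\beta$ small and $\de=\eta=\beta^3$. Tile the plane with squares of side $\de$. In each square interior to $\Delta$, freeze $y=t^*$, $\phi=\phi^0(y)$ and $(\rho,J)=(g_z,g_y)$ at one point. Place in the square a rectangle of $M\times r$ cells as in Lemma 7, with $M\sim(1-\beta)\de/\ep$ and first level congruent to $1$ modulo $n$. Only $O(\beta)\ep^{-2}$ cells are left over.

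On each rectangle put
\[
t=t^*+\chi\,(w-\lambda),\qquad w\in\mathcal W,\qquad \chi=\min\Big(1-\beta,\frac{\rm dist}{\beta M}\Big),
\]
where dist is the distance to the complement of the rectangle in the maximum norm. On each leftover cell let $t-t^*$ range over $[0,c]$. Inside a rectangle,
\begin{equation}
{\rm gap}(t)=(1-\chi)\,{\rm gap}(\lambda)+\chi\,{\rm gap}(w)+O(\de+\eta/\beta).\label{gap}
\end{equation}
This is positive, since $1-\chi\ge\beta$ and the error is $O(\beta^2)$. On the boundary of a rectangle $|t-t^*|\le\beta^2$, so all other gaps are positive and bounded. Also $\ep|t-t^*|=O(\beta)$ everywhere, so all jumps occur in $(y_0-1,x)$. Every such $t$ is therefore a path.

The sums of $|\log\chi|$ and of $1-\chi$ over a rectangle are $O(\beta)M^2$. So the Jacobian $\prod\chi$ and the leftover integrations together contribute a factor at least $\exp(-C\beta\ep^{-2})$.

We split the exponent $\ep^{-1}\int_{y_0-1}^x\sum_{j\in X(y)}\phi_j\,dy$ into three parts. Below, $o_\beta(1)$ tends to $0$ as $\ep\to0$ and then $\beta\to0$.
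\begin{itemize}
\item The stays before each particle's first jump and after its last jump give Riemann sums. By Lemma 3(iii), their total is $\ep^{-2}$ times the integral of $\La(\bar g_z,\bar g_y)$ over $Q\setminus\{h_-<g<h_+\}$, up to $o_\beta(1)\ep^{-2}$.
\item The sojourns not inside a single rectangle contribute $O(\beta)\ep^{-2}$.
\item In a rectangle the sojourns have sum $O(M^2)$ by telescoping, and $\ep t$ is within $O(\de)$ of the frozen $y$. By (\ref{gap}) and $\phi_j\le0$, their contribution is at least the exponent in Lemma 7 minus $o_\beta(1)M^2$.
\end{itemize}
Now integrate over the sets $\mathcal W$. The sum of $\ep^2M^2\La/J$ over the rectangles tends to
\[
\iint_\Delta\frac{\La(g_z,g_y)}{g_y}\,dz\,d\zeta=\iint_{\{h_-<g<h_+\}}\La(g_z,g_y)\,dy\,dz .
\]
Restoring the factor $\exp(-\ep^{-1}\int\sum_jN_j\phi_j)$ gives $\liminf\ep^2\log Z\ge E(\bar g)$. $\Box$

\medskip\noindent{\it Proof of Theorem A.\/} Lemmas 4, 5 and 6 give $\limsup\ep^2\log Z\le\sup_{y_0}G(y_0)$, and Lemma 8 gives the matching lower bound. By Lemma 6 and the admissibility of $\bar g$, this supremum equals $\sup_hE(h)$. It is finite by Lemma 4. Lemma 2 now gives the limit $\cF$.

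The argument applies whenever $\ep m\to s$. It also applies with $x$ replaced by $x_\ep\to x$, since the translated data satisfy the same hypotheses. Hence the convergence is locally uniform. The limits in distributions follow from (\ref{crum}), because $u-\sum_{j<k}\phi_j\phi_k$ is $\ep$ times a fixed linear combination of the $\phi_j'$. $\Box$

\medskip
We turn to the meaning of the limit before breaking. Since $L_{\Omega^i}-L=\ep\{A_i,B_i\}_\ka$, the expected dispersionless flows are
\begin{equation}
\frac{\pa L}{\pa s_i}=\{A_i,B_i\}_0=\{\log A_i,L\}_0,\label{flow}
\end{equation}
where $\{f,g\}_0=f_pg_x-f_xg_p$ and the products are now commutative. Evaluating at the roots gives, for $k\le i<j$,
\begin{equation}
\frac{\pa\phi_k}{\pa s_i}=-\pa_x\sum_{l>i}\log(\phi_k-\phi_l),\qquad
\frac{\pa\phi_j}{\pa s_i}=\pa_x\sum_{l\le i}\log(\phi_l-\phi_j).\label{hyd}
\end{equation}
Each of these systems is symmetric hyperbolic, so it has smooth solutions for short times.

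\stmt{Theorem B.} Let $\phi(x,s)$ be smooth and $1$-periodic in $x$, with $\phi_1>\dots>\phi_n$, for $s$ in a box $\prod_i[0,\bar s_i]$. Suppose it solves (\ref{hyd}) for every $i$ with $\bar s_i>0$. Start the iteration from $\phi(\cdot,0)$. Then for all small $\ep$, and all $m$ with $\ep m$ in the box,
\[
\|\phi^{(m)}-\phi(\cdot,\ep m)\|_{L^2(0,1)}\le C\ep .
\]
In particular, the limits in Theorem A are given on the box by $\phi(x,s)$.

\pf Write $\mathcal R(a,b)=(\tilde a,\tilde b)$ for the exchange of periodic functions, and $\|\cdot\|$ for the $L^2$ norm. Call $v=(a,b)$ a \emph{reference pair} if it lies in a fixed bounded set of smooth periodic functions and $a-b$ has a fixed positive lower bound. For such pairs (\ref{Gamma}) gives $\Gamma=1/(a-b)+O(\ep)$ in every $C^k$. Hence
\[
\mathcal Rv=v+\ep\,\pa_x\log(a-b)\,(-1,1)+O(\ep^2).
\]
Composing $i(n-i)$ exchanges, we obtain
\begin{equation}
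\cT_i\phi(\cdot,s)=\phi(\cdot,s+\ep e_i)+O(\ep^2),\label{cons}
\end{equation}
and all the pairs exchanged on the way are reference pairs.

We claim that for a reference pair $v$ and any smooth periodic $r=(r_1,r_2)$ with $\|r\|^2\le\ep$,
\begin{equation}
\|\mathcal R(v+r)-\mathcal Rv\|^2\le(1+C\ep)\|r\|^2.\label{stab}
\end{equation}
By (\ref{ex}), $\tilde a^2+\tilde b^2-a^2-b^2=-2\ep(1/\Gamma)'$, so $\mathcal R$ preserves the norm. Put $f(\lambda)=\mathcal R(v+\lambda r)$ for $0\le\lambda\le1$, and let $\psi(\lambda)$ be the corresponding $\log\Gamma$. Differentiating $\|f(\lambda)\|^2=\|v+\lambda r\|^2$ at $\lambda=0$ gives $\langle f(0),f_\lambda(0)\rangle=\langle v,r\rangle$. Therefore
\begin{align*}
\|f(1)-f(0)\|^2&=\|r\|^2-2\langle f(0),f(1)-f(0)-f_\lambda(0)\rangle\\
&=\|r\|^2+2\ep\int_0^1\!\!\int_0^1(1-\lambda)\,(\tilde a-\tilde b)'\,\psi_{\lambda\lambda}\,dx\,d\lambda,
\end{align*}
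where $(\tilde a,\tilde b)=\mathcal Rv$ has bounded derivative.

By (\ref{Gamma}), $\psi_{\lambda\lambda}$ is the variance of
\[
I_\sigma(x)=\int_0^\sigma(r_1-r_2)(x-\ep\sigma')\,d\sigma'
\]
for the probability density in $\sigma$ proportional to $\exp(-\int_0^\sigma(a-b)(x-\ep\sigma')\,d\sigma'-\lambda I_\sigma)$. The Cauchy-Schwarz inequality gives $|I_\sigma|\le\sqrt{2\sigma}+\sigma\sqrt{2\ep}$. So for small $\ep$ this density is at most $Ce^{-c\sigma}$. Since $\|I_\sigma\|^2\le2\sigma^2\|r\|^2$, we get $\int_0^1\psi_{\lambda\lambda}\,dx\le C\|r\|^2$. This proves (\ref{stab}).

By (\ref{cons}) and (\ref{stab}), one step $\cT_i$ changes the $L^2$ error $e$ into at most $(1+C\ep)e+C\ep^2$, provided $e^2\le\ep/2$. The error starts at $0$ and there are $O(1/\ep)$ steps. By induction it remains $O(\ep)$, so the proviso holds throughout. $\Box$

\medskip
The case $n=2$ illustrates both results. Here $\phi_1=-\phi_2=\phi$, $L=p^2+u$ and $u=-\phi^2-2\ka\phi'$. The iteration is the dressing chain \cite{VS} with zero parameters,
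\[
2\ka(\phi^{(m+1)}+\phi^{(m)})'=(\phi^{(m)})^2-(\phi^{(m+1)})^2 .
\]
Take any $u\in C_b^\infty$ with $\sup u<0$, independent of $\ka$. The Riccati equation for $\phi$ has a solution with values between the infimum and the supremum of $\sqrt{-u}$, and this solution equals $\sqrt{-u}+O(\ka)$ uniformly. So Theorem A applies, and $u_m\to u+2\pa_x^2\cF$ for every $s>0$. For constant $\phi$ the Wronskian is elementary and gives $\cF=s\phi x-\frac12s^2\log2\phi$.

The flow (\ref{hyd}) is $\phi_s+\phi_x/\phi=0$. For nonconstant periodic data its characteristics cross at $s_*=1/\max(\phi'/\phi^2)$. Theorem B gives strong convergence for $s<s_*$, and the variational formula gives the weak limit for all $s\ge s_*$ as well.

To summarize, a single B\"acklund transformation of the Moyal KdV hierarchy disappears as $\ka\to0$, but its iterates converge. They give the flows (\ref{flow}) up to breaking, and a variational continuation of those flows afterwards, for every order $n$. The proof relies on positivity, which requires real Miura variables. It does not cover the dispersionless limit of the Lax flows (\ref{lax}) themselves, and it would be of interest to extend the formula for $\cF$ to the times $t_k$.

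\end{document}
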